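\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\UT}{\mathsf{UT}_k}
\newcommand{\AR}{\mathsf{AR}_k}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\PHT}{\mathcal{PHT}}
\newcommand{\LP}{\mathcal{LP}}

\title{A Short Proof of the Tight Guarantee for Static Thresholds\\ in the Prophet Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet secretary problem, independent values appear in random order and at most $k$ of them can be kept. Arnosti and Ma proved that a single, suitably chosen threshold collects a fraction $\gamma_k=1-e^{-k}k^k/k!$ of the offline optimum, and that this is the best possible guarantee for a single threshold. Their analysis solves an optimization problem over sums of Bernoulli variables.

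We give a short, self-contained proof with no optimization step. By Rolle's theorem, the distribution function of a Bernoulli sum crosses that of a Poisson variable at most once. Their choice of threshold puts the crossing at or before $k-1$, and the guarantee follows. The proof covers every $k$, arbitrary distributions, randomized tie-breaking and the ex-ante benchmark. It also confirms their conjecture that the threshold can be calibrated by the probability of a stockout.
\end{abstract}

\section{Introduction}

A seller holds $k$ identical items, and $n>k$ applicants ask for them one at a time. Applicant $i$ reveals a value $V_i\ge0$ on arrival, and the seller has to decide on the spot whether to hand over an item. The aim is to make the total value of those served as large as possible.

\medskip\noindent\textbf{The model.}
In the \emph{prophet secretary problem} of \citet{EHLM}, the $V_i$ are independent with known distributions $F_i$. The arrival order is uniformly random and independent of the values.

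\medskip\noindent\textbf{Static thresholds.}
A \emph{static threshold policy} is a pair $(t,\rho)$ with $t\ge0$ and $\rho\in[0,1]$. Applicant $i$ is \emph{eligible} if $V_i>t$, or if $V_i=t$ and an independent coin of bias $\rho$ lands heads. Eligible applicants are served in order of arrival until the items run out.

\medskip\noindent\textbf{Question and contribution.}
\citet{AM} determined exactly how much such a policy can guarantee. The hard part of their proof is to show that the worst distribution for the number of eligible applicants is Poisson, which they reach through a sequence of extremal problems. We show that one direct comparison with the Poisson distribution is enough. The entire proof of the guarantee is in Section~\ref{sec:main}, and it relies on no outside result beyond elementary calculus.

\medskip\noindent\textbf{Terminology and notation.}
We keep the vocabulary of Arnosti and Ma. \emph{Demand}, written $D$, is the number of eligible applicants, and \emph{utilization} is $\min(D,k)/k$. The \emph{performance} $\ST$ of a policy is the expected total value that it serves. The \emph{prophet's value} $\PHT$ is the expected total of the $k$ largest values. The \emph{ex-ante value} is the stronger benchmark
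\[
\LP=\sup\Big\{\sum_{i=1}^n\int_{1-x_i}^1F_i^{-1}(z)\,dz\ :\ x\in[0,1]^n,\ \sum_{i=1}^n x_i\le k\Big\}.
\]
We write $N_\lambda$ for a Poisson variable with mean $\lambda$, and set
\[
\gamma_k=1-\PP(N_k=k)=1-e^{-k}\frac{k^k}{k!}.
\]

\subsection{The Limit of Static Thresholds}

\begin{theorem}[Arnosti and Ma]\label{thm:upper}
Let $k\ge1$ and $\varepsilon>0$. There is an instance with identically distributed values on which every static threshold policy has $\ST<(\gamma_k+\varepsilon)\PHT$.
\end{theorem}

This is the easier direction. We include a condensed version of the original argument so that the tight result is proved in full.

\subsection{The Main Theorem}

\begin{theorem}[Arnosti and Ma]\label{thm:main}
Let $k\ge1$. On every instance, every static threshold policy with expected utilization $\gamma_k$ satisfies $\ST\ge\gamma_k\PHT$ and $\ST\ge\gamma_k\LP$.\footnote{This is Theorem~2 of \citet{AM}, together with the ex-ante strengthening given after it. We follow the numbering of their June 2022 version. The statement there prints the target utilization as $k$; the surrounding text and the proof use $\gamma_k$.}
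\end{theorem}

\begin{remark}
Such a policy always exists. Let $\mu(t,\rho)$ denote expected utilization. The map $t\mapsto\mu(t,0)$ is right-continuous, decreases to $0$, and has left limit $\mu(t,1)$ at each $t>0$. Also $\mu(0,1)=1$. So the least $t\ge0$ with $\mu(t,0)\le\gamma_k$ has $\mu(t,1)\ge\gamma_k$, and continuity in $\rho$ gives a policy with $\mu(t,\rho)=\gamma_k$.
\end{remark}

\subsection{Thresholds Based on Stockouts}

\citet[Section~5.2]{AM} ask which other statistics of demand lead to the optimal guarantee. They conjecture that it suffices to make the stockout probability $\PP(D\ge k)$ equal to $\PP(N_k\ge k)$. Our argument proves this, along with a whole family of such rules.

\begin{theorem}\label{thm:stat}
Let $g$ be nondecreasing, nonconstant and convex on $\{0,\dots,k\}$, and put $g(d)=g(k)$ for $d>k$. Every static threshold policy with $\E[g(D)]=\E[g(N_k)]$ satisfies $\ST\ge\gamma_k\PHT$ and $\ST\ge\gamma_k\LP$.
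\end{theorem}

The conjecture is the case $g(d)=\one(d\ge k)$. We are not aware of an earlier proof of it.

\subsection{A Crossing Property of Bernoulli Sums}

Both guarantees come from the following fact.

\begin{proposition}\label{prop:cross}
Let $D$ be a sum of finitely many independent Bernoulli variables, let $\lambda>0$, and for integers $j\ge0$ put
\[
\Delta_j=\PP(D\le j)-\PP(N_\lambda\le j).
\]
If $\Delta_i\ge0$, then $\Delta_j>0$ for all $j>i$.
\end{proposition}

No relation between $\lambda$ and the mean of $D$ is assumed. The property is classical in substance (see Section~\ref{sec:compare}). Our contribution is to see that it settles Theorem~\ref{thm:main}. Expected utilization depends only on the distribution function of demand at points $j\le k-1$, while the chance that an eligible applicant is served is controlled by points $j\ge k-1$. A single crossing carries information from the first range to the second.

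\subsection{Roadmap}

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:main} proves Proposition~\ref{prop:cross} and Theorem~\ref{thm:main}, and Section~\ref{sec:stat} proves Theorem~\ref{thm:stat}. Section~\ref{sec:disc} notes further consequences and the limits of this paper. The proof of Theorem~\ref{thm:upper} is in the Appendix.

\section{Literature Review}\label{sec:lit}

\subsection{Static Thresholds and Random Order}

\textbf{One item.}
The study of single thresholds in prophet inequalities goes back to \citet{SC}. For random order and $k=1$, the guarantee $1-1/e$ for a single threshold is due to \citet{EHKS}. Other proofs of this case were given by \citet{CSZ} and \citet{Harb}.

\medskip\noindent\textbf{Several items.}
\citet{Yan} obtained $\gamma_k$ for identically distributed values. \citet{CDL} analyzed static thresholds under adversarial order, and \citet{JMZ} used linear programming duality to prove tightness in both of those models. Recently, \citet{DLN} gave explicit random-order contention resolution schemes with balance $\gamma_k$ for all $k$. These use a sample for each applicant to discard some eligible applicants, so they are not static threshold policies.

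\subsection{Comparison to Existing Proofs}\label{sec:compare}

\textbf{The proof of Arnosti and Ma.}
The only earlier proof of Theorem~\ref{thm:main} for general $k$ that we know is the original one, which builds on \citet{CDL}. It first reduces the theorem to an inequality about demand. We keep this reduction: our Lemma~\ref{lem:risks} is their Lemma~1, and the Poisson identities \eqref{eq:pois} and \eqref{eq:gamma} are also in their paper.

They then minimize over all vectors of eligibility probabilities. A case analysis of a two-variable quadratic program, combined with log-concavity and hazard rate inequalities, shows that a binomial distribution is optimal. A theorem of \citet{Hoeffding} bounds its parameter, and Le Cam's theorem gives the Poisson limit. Proposition~\ref{prop:cross} replaces all of these steps.

\medskip\noindent\textbf{Sources of the crossing property.}
The ratio of a Bernoulli sum's mass function to a Poisson mass function is log-concave. This is a form of Newton's inequalities, and the proof through Rolle's theorem is standard \citep{HLP}. Deducing sign changes from a log-concave likelihood ratio is also standard; see \citet{Whitt} and \citet{Yu}, and see \citet{DW} for this particular ratio.

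Related comparisons have appeared in mechanism design. The Bernoulli sum lemma of \citet[Section~3.1]{JJLZ} is a crossing statement with a binomial in place of the Poisson, proved by averaging two variables at a time and applied to revenue gaps. \citet[Lemma~4]{ANN} compare truncated Poisson and Poisson binomial distributions to analyze a contention resolution scheme for adversarial order.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For integers $d\ge0$, define
\[
\UT(d)=\min\Big(1,\frac dk\Big),\qquad \AR(d)=\min\Big(1,\frac{k}{d+1}\Big).
\]
The first is utilization. The second is the acceptance rate: the probability that an eligible applicant with $d$ eligible rivals is among the first $k$ of them to arrive.

\subsection{Reducing to Two Statistics of Demand}

\begin{lemma}\label{lem:risks}
Fix a policy $(t,\rho)$ and let $S=\sum_i\E[(V_i-t)^+]$. Then $\PHT$ and $\LP$ are both at most $kt+S$, and
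\[
\ST\ \ge\ kt\cdot\E[\UT(D)]+S\cdot\E[\AR(D)].
\]
\end{lemma}

\begin{proof}
Apply $v\le t+(v-t)^+$ to each of the $k$ largest values to bound $\PHT$, and to $v=F_i^{-1}(z)$ to bound $\LP$.

Each applicant who is served contributes $t+(V_i-t)^+$. The terms $t$ add up to $t\min(D,k)=kt\,\UT(D)$. For the other terms, let $D_{-i}$ count the eligible applicants other than $i$. Given all values and coins, an applicant with $V_i>t$ is served with probability $\AR(D_{-i})$. Since $D_{-i}$ is independent of $V_i$,
\[
\ST=kt\cdot\E[\UT(D)]+\sum_i\E[(V_i-t)^+]\,\E[\AR(D_{-i})].
\]
Finally, $\AR(D_{-i})\ge\AR(D)$ because $D_{-i}\le D$.
\end{proof}

So a policy achieves $\gamma_k$ against both benchmarks whenever $\E[\UT(D)]\ge\gamma_k$ and $\E[\AR(D)]\ge\gamma_k$.

\subsection{Crossing the Poisson Distribution}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
Let $p_1,\dots,p_n$ be the Bernoulli means and $G(z)=\prod_{s=1}^n(1-p_s+p_sz)$ the generating function of $D$. Consider the likelihood ratio
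\[
r_m=\frac{\PP(D=m)}{\PP(N_\lambda=m)}=e^{\lambda}\lambda^{-m}G^{(m)}(0).
\]
It is positive exactly on the support of $D$, which is a finite interval of integers.

Fix $m$ in this interval and let $Q=G^{(m)}$, so that $Q(0)>0$. All roots of $G$ are real, so by Rolle's theorem all roots $z_1,z_2,\dots$ of $Q$, listed with multiplicity, are real. Hence
\[
\frac{Q(0)Q''(0)-Q'(0)^2}{Q(0)^2}=(\log Q)''(0)=-\sum_s z_s^{-2}\le0.
\]
This says that $r_mr_{m+2}\le r_{m+1}^2$. Thus $\log r_m$ is concave on the support of $D$.

Now suppose that $i<j$ and $\Delta_i\ge0\ge\Delta_j$. Since $\PP(D\le i)\ge\PP(N_\lambda\le i)$, some $a\le i$ has $r_a\ge1$. Since $\PP(D>j)\ge\PP(N_\lambda>j)$ and $r_m=0$ for large $m$, some $b>j$ has $r_b>1$. By concavity, $r_m>1$ for all $a<m<b$, and in particular for $i<m\le j$. Therefore $\Delta_j>\Delta_i$, a contradiction.
\end{proof}

\subsection{Finishing the Argument}

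We first evaluate the two statistics for Poisson demand. From $j\,\PP(N_\lambda=j)=\lambda\,\PP(N_\lambda=j-1)$ and $\min(j,k)=j\,\AR(j-1)$ for $j\ge1$, we get
\begin{equation}\label{eq:pois}
\lambda\,\E[\AR(N_\lambda)]=\E[\min(N_\lambda,k)]=\lambda\,\PP(N_\lambda<k)+k\,\PP(N_\lambda>k).
\end{equation}
At $\lambda=k$, this gives
\begin{equation}\label{eq:gamma}
\E[\AR(N_k)]=\E[\UT(N_k)]=\gamma_k.
\end{equation}

Next, for every integer $d\ge0$,
\[
\UT(d)=1-\frac1k\sum_{j=0}^{k-1}\one(d\le j),\qquad
\AR(d)=\sum_{j\ge k-1}\Big(\frac{k}{j+1}-\frac{k}{j+2}\Big)\one(d\le j).
\]
Demand is a sum of independent Bernoulli variables, so Proposition~\ref{prop:cross} applies to it. Take $\lambda=k$ there. The last display and \eqref{eq:gamma} give
\begin{align}
\E[\UT(D)]&=\gamma_k-\frac1k\sum_{j=0}^{k-1}\Delta_j,\label{eq:UT}\\
\E[\AR(D)]&=\gamma_k+\sum_{j\ge k-1}\frac{k}{(j+1)(j+2)}\,\Delta_j.\label{eq:AR}
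\end{align}

If expected utilization is $\gamma_k$, then the sum in \eqref{eq:UT} is zero, so $\Delta_i\ge0$ for some $i\le k-1$. By Proposition~\ref{prop:cross}, $\Delta_j\ge0$ for every $j\ge k-1$. Then \eqref{eq:AR} gives $\E[\AR(D)]\ge\gamma_k$, and Lemma~\ref{lem:risks} yields Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

Keep $\lambda=k$, and let $c_j=g(j+1)-g(j)$. The assumptions on $g$ say that $0\le c_0\le\dots\le c_{k-1}$ and $c_{k-1}>0$. Since $g(d)=g(k)-\sum_{j<k}c_j\one(d\le j)$, the condition on the policy reads
\begin{equation}\label{eq:cal}
\sum_{j=0}^{k-1}c_j\Delta_j=0.
\end{equation}
So $\Delta_0,\dots,\Delta_{k-1}$ are not all negative. Let $i\le k-1$ be the first index with $\Delta_i\ge0$. By Proposition~\ref{prop:cross}, $\Delta_j>0$ for all $j>i$, and \eqref{eq:AR} gives $\E[\AR(D)]\ge\gamma_k$.

We have $c_i>0$. Otherwise $c_0=\dots=c_i=0$ and $i<k-1$, and the sum in \eqref{eq:cal} would be at least $c_{k-1}\Delta_{k-1}>0$. Moreover, $(c_j-c_i)\Delta_j\ge0$ for each $j<k$, since both factors are nonpositive when $j<i$ and nonnegative when $j\ge i$. Hence
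\[
c_i\sum_{j=0}^{k-1}\Delta_j\le\sum_{j=0}^{k-1}c_j\Delta_j=0,
\]
and \eqref{eq:UT} gives $\E[\UT(D)]\ge\gamma_k$. Lemma~\ref{lem:risks} completes the proof. \qed

\section{Discussion}\label{sec:disc}

\textbf{Other levels of utilization.}
Suppose that a policy has expected utilization $\phi\in(0,1)$, and choose $\lambda$ with $\E[\UT(N_\lambda)]=\phi$. The argument of Section~\ref{sec:main}, run with this $\lambda$, again gives $\Delta_j\ge0$ for all $j\ge k-1$. By \eqref{eq:pois}, $\E[\AR(D)]\ge\E[\AR(N_\lambda)]=k\phi/\lambda$. The policy therefore earns at least a fraction $\phi\min(1,k/\lambda)$ of either benchmark.

\medskip\noindent\textbf{Adversarial order.}
With the same $\lambda$, the inequality $\Delta_{k-1}\ge0$ says that $\PP(D<k)\ge\PP(N_\lambda<k)$. At a given expected utilization, Poisson demand is thus the most likely to cause a stockout. This recovers the extremal step in the analysis of \citet{CDL}.

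\medskip\noindent\textbf{What is not covered.}
Arnosti and Ma also analyze the rule $\E[D]=k$ and prove a structure theorem for general Bernoulli optimization problems (their Theorems~3 and~4). Neither is needed for the tight guarantee, and we do not reprove them.

\appendix

\section{Proof of Theorem \ref{thm:upper}}

We use Example~1 of \citet{AM}, with the high value shifted by one. Let $W=k\,\PP(N_k<k)/\PP(N_k>k)$. Each $V_i$ equals $1+nW$ with probability $n^{-2}$, and equals $1$ otherwise. Then
\[
\PHT\ge k+nW\big(1-(1-n^{-2})^n\big)\longrightarrow k+W\qquad(n\to\infty).
\]

Consider a policy under which each applicant is eligible with probability $\lambda/n$. We may assume $\lambda>0$, since otherwise it earns nothing. The mean value of an eligible applicant is at most $1+W/\lambda$. Who is served depends only on eligibility and the arrival order, so
\[
\ST\le h_n(\lambda):=\E[\min(\Bin(n,\lambda/n),k)]\,(1+W/\lambda).
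\]

Let $h(\lambda)=\E[\min(N_\lambda,k)]\,(1+W/\lambda)$ be the Poisson analogue. The derivative of $\E[\min(N_\lambda,k)]$ is $\PP(N_\lambda<k)$, so \eqref{eq:pois} gives
\[
h'(\lambda)=\PP(N_\lambda<k)-\frac{kW}{\lambda^2}\,\PP(N_\lambda>k)
=e^{-\lambda}\lambda^{k-1}\Big(\sum_{j<k}\frac{\lambda^{j+1-k}}{j!}-kW\sum_{j>k}\frac{\lambda^{j-1-k}}{j!}\Big).
\]
The expression in parentheses is decreasing in $\lambda$, and the choice of $W$ makes it vanish at $\lambda=k$. Hence $h(\lambda)\le h(k)=\gamma_k(k+W)$ for all $\lambda>0$. Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $W\le h(k)$ and $k\le h(k)$.

Finally, take any $\lambda_n\in(0,n]$, and any subsequence along which $\lambda_n\to\lambda\in[0,\infty]$. If $0<\lambda<\infty$, then $h_n(\lambda_n)\to h(\lambda)$ by the Poisson limit theorem. If $\lambda=0$ or $\lambda=\infty$, then the bound $h_n(\lambda_n)\le\min(\lambda_n,k)(1+W/\lambda_n)$ gives an upper limit of at most $W$ or $k$, respectively. Thus
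\[
\limsup_{n\to\infty}\ \sup_{0<\lambda\le n}h_n(\lambda)\le\gamma_k(k+W).
\]
For large $n$, every static threshold policy therefore has $\ST<(\gamma_k+\varepsilon)\PHT$. \qed

\end{document}
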